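# Colour Multiplets of a Hot Quark-Gluon Gas: Splitting, Condensation and the End of Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The singlet, octet and 27-plet energies of an ideal quark-gluon gas are known to merge as $x=TV^{1/3}$ grows. We determine the energy splitting of every colour multiplet from the singlet, with a relative error that vanishes uniformly in the multiplet, and the partition function of every multiplet up to a power-law factor. The results hold for any simple colour group, cavity spectrum and fixed quark fugacity. For $SU(3)_c$, the multiplet $(p,q)$ has asymptotically the unprojected energy if and only if $p+q=o(x^4)$. The Gaussian Casimir law for the multiplet probabilities fails much earlier, at $p+q\sim x^2$. We find its correction up to a sharp threshold, where gluons condense, and the law that replaces it beyond. A second threshold occurs in $|p-q|$. Past it, the colour constraint can force a condensate into an excited cavity mode.

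## 1. INTRODUCTION

Hadrons are colour singlets, and a droplet of quark-gluon plasma is usually required to be one too. To judge this requirement one must compare the singlet with the multiplets it excludes. Abbas, Paria and Abbas [1] did so for the octet and the 27-plet of an ideal gas. They found that the energies approach the unprojected value at large $x=TV^{1/3}$, and concluded that all multiplets become degenerate. A thermal state, however, contains arbitrarily large multiplets. We ask how far the degeneracy extends and what lifts it.

The projection method is due to Redlich and Turko [2]. It was applied to singlets in [3], where the suppression factor $V^{-4}$ is known. Pratt and Ruppert [4] gave exact recursions suited to small systems. The closest general result is that of Kang, Lee and Ooguri [5], which follows [6]. They derived from a thermal effective action that a multiplet $\lambda$ of a four-dimensional conformal theory has probability proportional to
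$$d_\lambda^2\,\exp[-C_2(\lambda)/(bT^3)+\dots].\tag{1}$$
In the Abelian case they estimated that corrections matter for charges of order $T^2$. They did not determine the distribution there or beyond.

Two other ideas enter our work. One is that an ideal Bose gas stores excess charge in a condensate [7], which makes large-deviation rates linear [8]. The other is the analysis of multiplicities in tensor powers by saddle points [9] and moment polytopes [10].

We solve the model of [1] for all multiplets at once. The new results are the correction to (1) up to its threshold, the non-Abelian rate function beyond it, the uniform energy formula and the two condensation transitions of $SU(3)_c$. As in [1], the gas is non-interacting. We keep its discrete spectrum, because the lowest gluon modes decide the answer.

## 2. COLOUR-PROJECTION TECHNIQUE

Let $G$ be a compact connected group with simple Lie algebra $\mathfrak g$, dimension $n$, rank $r$ and $m=(n-r)/2$ positive roots. Weights are vectors in $\mathbb R^r$, and long roots have squared length 2. We write $W$ for the Weyl group, $\vartheta$ for the highest root and $\rho$ for the Weyl vector. The weight lattice $\Lambda$ of $G$ has cell volume $|\Lambda|$. With $\Pi(v)=\prod_{\alpha>0}\alpha\cdot v$, the multiplet $V_\lambda$ has
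$$d_\lambda=\Pi(\lambda+\rho)/\Pi(\rho),\qquad C_2(\lambda)=\tfrac12\left[(\lambda+\rho)^2-\rho^2\right].$$

The cavity has volume $V=L^3$, so $x=LT$. Gluon modes carry the adjoint representation and have energies $\omega_k/L$, with $0<\omega_1\le\omega_2\le\dots$ counted with multiplicity. Quark and antiquark modes carry $R$ and $\bar R$ and have energies $\nu_k/L>0$. Their fugacities $e^{\pm\varphi}$ are fixed. The only further assumption on the spectrum is Weyl's law,
$$\#\{\omega_k\le\omega\}\sim\frac{\omega^3}{3\pi^2},\qquad \#\{\nu_k\le\nu\}\sim\frac{N_f\,\nu^3}{3\pi^2}.$$
We take $G$ to act faithfully on the one-particle states. Thus QCD has $G=SU(3)$ with quarks and $G=SU(3)/\mathbb Z_3$ without.

The generating function is
$$Z(h)=\prod_{k,\alpha}\left(1-e^{-\omega_k/x+\alpha\cdot h}\right)^{-1}\prod_{k,w,\pm}\left(1+e^{-\nu_k/x\pm(\varphi+w\cdot h)}\right),\tag{2}$$
where $\alpha$ and $w$ run over the weights of $\mathfrak g$ and $R$. Put $Z=Z(0)$. Weyl's formulae give the partition function of the multiplet $\lambda$:
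$$Z_\lambda=\frac{d_\lambda|\Lambda|}{(2\pi)^r}\int d^r\theta\;Z(h)\,e^{-(\lambda+\rho)\cdot h}\prod_{\alpha>0}2\sinh\frac{\alpha\cdot h}{2},\qquad h=\mu+i\theta .\tag{3}$$
The integral is over a period cell centred at the origin. By Cauchy's theorem, $\mu$ may be any real vector with $|\alpha\cdot\mu|<\omega_1/x$ for all roots.

A dot denotes $x\partial_x$ at fixed $h,\lambda,\varphi$. The projected and unprojected energies are $E_\lambda=T\dot Z_\lambda/Z_\lambda$ and $E=T\dot Z/Z$, and $E_{\rm s}$ is the singlet energy. All limits are $x\to\infty$. The letters $c,C$ denote positive constants independent of $x$ and $\lambda$.

Define $c_A,c_R$ by $\sum_{\alpha>0}(\alpha\cdot h)^2=c_Ah^2$ and $\sum_w(w\cdot h)^2=c_Rh^2$. For QCD, $c_A=3$ and $c_R=1$. Then $\ln Z(h)=\ln Z+\sigma h^2/2+O(h^3)$, with
$$\sigma=\frac{c_A}{2}\sum_k\sinh^{-2}\frac{\omega_k}{2x}+\frac{c_R}{4}\sum_{k,\pm}\cosh^{-2}\frac{\nu_k/x\pm\varphi}{2}.$$
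Partial summation with Weyl's law gives
$$\frac{\sigma}{x^3}\to\frac{2c_A}{3}+N_fc_R\Big(\frac13+\frac{\varphi^2}{\pi^2}\Big),\qquad \frac{\dot\sigma}{\sigma}\to3.\tag{4}$$
We keep the exact $\sigma$ and use the variables
$$\tau=x^2/\sigma\asymp 1/x,\qquad y=x(\lambda+\rho)/\sigma .$$

The derivations rest on three lemmas. For the first, define $\Phi$ and $\Psi$ at $h=v/x$ by
$$Z(h)\prod_{\alpha>0}2\sinh\frac{\alpha\cdot h}{2}=Z\,x^{-m}\,\Pi(v)\,e^{v^2/2\tau}\,\Phi(v),\qquad 
\frac{\dot Z(h)}{Z(h)}-\frac{\dot Z}{Z}=\frac{\dot\sigma}{\sigma}\frac{v^2}{2\tau}+\Psi(v).\tag{5}$$
For small fixed $\delta>0$, let $\mathcal D_\delta=\{v\in\mathbb C^r:|\alpha\cdot v|<(1-\delta)\omega_1\text{ for all roots}\}$.

**Lemma 1.** *For large $x$, the functions $\ln\Phi$ and $\Psi$ are holomorphic, $W$-invariant and uniformly bounded on $\mathcal D_\delta$, and vanish at $0$. Uniformly on $\mathcal D_\delta$,*
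$$\Phi(v)\to\Phi_\infty(v)=\exp\Big[\frac{N_f\varphi}{3\pi^2}\sum_w(w\cdot v)^3\Big]\prod_{\alpha>0}\prod_k\frac{e^{-(\alpha\cdot v)^2/\omega_k^2}}{1-(\alpha\cdot v)^2/\omega_k^2}.\tag{6}$$

*Proof.* Put $z=\alpha\cdot v$. The roots $\pm\alpha$ contribute $-\sum_k\ln(1-t_k)$ to $\ln[Z(h)/Z]$, where
$$t_k=\frac{\sinh^2(z/2x)}{\sinh^2(\omega_k/2x)}\to\frac{z^2}{\omega_k^2}.$$
Since $\sinh s/s$ increases, $|t_k|\le|z|^2/\omega_k^2\le(1-\delta)^2$. Also $\dot t_k=t_k(\omega_k/x)\coth(\omega_k/2x)=O(\omega_k^{-2})$. Hence $-\ln(1-t_k)-t_k$ and its dot derivative are $O(\omega_k^{-4})$, which is summable. Dominated convergence gives the product in (6). The remaining sum $\sum_kt_k$ equals the corresponding part of $\sigma h^2/2$ up to $O(x^3h^4)=O(1/x)$, and the same holds for its dot derivative.

For the quarks, expand in $h$. The Taylor coefficients and remainder, with or without a dot, involve sums bounded by $C\sum_k(1+\nu_k/x)e^{-\nu_k/x}=O(x^3)$. The linear term vanishes because $\sum w=0$, and the quadratic term belongs to $\sigma$. The cubic term is $O(1)$ and tends to the exponent in (6). The remainder is $O(1/x)$. Finally, each Weyl factor is $(z/x)[1+O(x^{-2})]$. ∎

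Near a wall of the Weyl chamber $\Pi$ is small, so an ordinary saddle-point error could exceed the main term. The next lemma prevents this. Put $\eta_0=\delta\omega_1/2$. For a bounded, holomorphic, $W$-invariant $f$ on $\mathcal D_\delta$, define
$$\langle f\rangle(v)=\frac1{\Pi(v)}\int_{|\zeta|\le\eta_0}(\Pi f)(v+i\zeta)\,\frac{e^{-\zeta^2/2\tau}\,d^r\zeta}{(2\pi\tau)^{r/2}} .$$

**Lemma 2.** *On $\mathcal D_{3\delta}$, the function $\langle f\rangle$ is holomorphic and $W$-invariant, and*
$$\langle f\rangle=f-\tfrac{\tau}{2}\,\Pi^{-1}\nabla^2(\Pi f)+O(\tau^2\sup|f|).$$
*The second term is $O(\tau\sup|f|)$.*

*Proof.* Taylor's theorem gives the expansion, multiplied by $\Pi$, on $\mathcal D_{2\delta}$. Each term, including the remainder, is odd under the reflections of $W$, and so is divisible by $\Pi$.

Division preserves the bounds on $\mathcal D_{3\delta}$. Indeed, $t\mapsto\Pi(v+t\rho)$ is a polynomial of degree $m$ with leading coefficient $\Pi(\rho)$. On at least one of $m+1$ fixed small circles $|t|=\text{const}$, it is therefore bounded below independently of $v$. Apply the maximum principle to the quotient on that circle. ∎

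For large multiplets the saddle lies beyond a gluon pole of (2), and a different tool is needed. Let $S$ be the set of pairs $(A,\varepsilon)$ for which $V_A$ occurs in the gluon Fock space at energy $\varepsilon/L$. Define
$$K=\{v\in\mathbb R^r:\ A\cdot v\le\varepsilon\ \text{ for all }(A,\varepsilon)\in S\}.\tag{7}$$
We write $u=u(y)$ for the point of $K$ nearest to $y$.

**Lemma 3.**

*(i) $K$ is cut out by finitely many pairs $(A_j,\varepsilon_j)$. Every non-negative integer combination of these pairs is realised by gluons in the first $n$ modes.*

*(ii) $K$ contains a ball about $0$. A dominant $y$ lies in $K$ if and only if $\vartheta\cdot y\le\omega_1$.*

*(iii) There is a constant $U$ such that, for every dominant $y$, we have $|u|\le U$ and $\max_{v\in K}y\cdot v$ is attained with $|v|\le U$.*

*Proof.* (i) For $M$ modes, Cauchy's formula reads
$$\mathrm{Sym}(\mathfrak g\otimes\mathbb C^M)=\bigoplus_\gamma \mathbb S_\gamma(\mathfrak g)\otimes\mathbb S_\gamma(\mathbb C^M),$$
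where the partitions $\gamma$ have at most $n$ rows. The lowest energy in the second factor is $\sum_i\gamma_i\omega_i$. Hence the first $n$ modes suffice in (7).

The highest-weight vectors in the polynomial algebra of a finite-dimensional representation of a reductive group form a finitely generated algebra [11]. Apply this to $\mathrm{Sym}(\mathfrak g\otimes\mathbb C^n)$, choosing generators of definite weight $A_j$ and energy $\varepsilon_j$. Their products are non-zero highest-weight vectors, and they span all such vectors.

(ii) A state of energy $\varepsilon$ has at most $\varepsilon/\omega_1$ gluons. So $K$ contains every $v$ with $|\alpha\cdot v|\le\omega_1$ for all roots. Conversely, $(\vartheta,\omega_1)\in S$.

(iii) The polyhedron $K$ is the sum of a polytope, contained in some ball $|v|\le U$, and its recession cone. Every dominant weight of the root lattice occurs in a tensor power of $\mathfrak g$, and hence in $S$. Therefore $y\cdot v''\le0$ for dominant $y$ and every $v''$ in the cone. This proves the claim about the maximum.

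Write $u=v'+v''$ in this decomposition. Since $u$ is the nearest point, $(y-u)\cdot(v'-u)\le0$. Thus $u\cdot v''\le y\cdot v''\le0$, and $u^2\le u\cdot v'\le U|u|$. ∎

## 3. RESULTS

The formula (1) and the shift of the singlet energy [3] describe small multiplets. We first control the whole region below the threshold.

**Theorem 1.** *Fix $\delta>0$ and put $\mathcal A=|\Lambda|\,\Pi(\rho)(2\pi)^{-r/2}$. Uniformly for $\vartheta\cdot y\le(1-4\delta)\omega_1$,*
$$\frac{Z_\lambda}{Z}=\mathcal A\,d_\lambda^2\,\sigma^{-n/2}\,e^{-(\lambda+\rho)^2/2\sigma}\,\Phi(y)\,[1+O(1/x)],\tag{8}$$
$$E_\lambda-E_{\rm s}=T\,\frac{\dot\sigma}{\sigma}\,\frac{C_2(\lambda)}{\sigma}\,[1+O(1/x)].\tag{9}$$
*Moreover, $E_{\rm s}-E=-\frac{3n}{2}T[1+o(1)]$.*

*Proof.* Take $\mu=y/x$ in (3). The modulus of each factor of (2) is largest at $\theta=0$. There are at least $cx^3$ modes of each species with energy between $T$ and $2T$. Each of their factors is reduced by $\exp[-c(1-\cos w\cdot\theta)]$, where $w$ is its weight. By faithfulness, the sum of $1-\cos w\cdot\theta$ over the one-particle weights is at least $c\theta^2$ on the cell. Hence
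$$|Z(\mu+i\theta)|\le Z(\mu)\,e^{-cx^3\theta^2}.$$
Differentiating one factor at a time gives the same bound for $\dot Z(\mu+i\theta)$, with an extra factor $Cx^3$. By Lemma 1, the region $|\theta|>\eta_0/x$ therefore contributes $O(Ze^{-y^2/2\tau-cx})$ to the integral in (3) and to its dot derivative.

In the remaining region put $v=y+i\zeta$ with $\zeta=x\theta$, and use (5). The exponent becomes $-(y^2+\zeta^2)/2\tau$. Since $x^{-m}\Pi(y)=d_\lambda\Pi(\rho)\sigma^{-m}$,
$$Z_\lambda/Z=\mathcal A\,d_\lambda^2\,\sigma^{-n/2}e^{-y^2/2\tau}\left[\langle\Phi\rangle(y)+O(e^{-cx})\right].$$
Lemma 2 now gives (8).

The same calculation for $\dot Z_\lambda$ gives
$$\frac{E_\lambda-E}{T}=\frac{\dot\sigma}{\sigma}\frac{y^2}{2\tau}+\Xi(y)+O(e^{-cx}),\tag{10}$$
where
$$\Xi(y)=\frac1{\langle\Phi\rangle}\left[\frac{\dot\sigma}{\sigma}\,\frac{\langle v^2\Phi\rangle-y^2\langle\Phi\rangle}{2\tau}+\langle\Psi\Phi\rangle\right].$$
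By Lemma 2, $\Xi$ is holomorphic, $W$-invariant and uniformly bounded. There is no $W$-invariant linear function, so
$$\Xi(y)-\Xi(0)=O(y^2)=O\big(\tau(\lambda+\rho)^2/\sigma\big).$$
For $\lambda\ne0$ we have $(\lambda+\rho)^2\le C\,C_2(\lambda)$. Subtracting the singlet case of (10) proves (9).

Finally, $\nabla^2(v^2\Pi)=2n\Pi$, so Lemma 2 gives $\Xi(0)=-(n/2)\dot\sigma/\sigma+O(\tau)$. This proves the last claim. ∎

We now remove the restriction on the multiplet. Define
$$I(y)=y\cdot u-\tfrac12u^2=\max_{v\in K}\left(y\cdot v-\tfrac12v^2\right),\qquad J(y)=y\cdot u+\tfrac12u^2 .$$

**Theorem 2.** *Uniformly over all multiplets,*
$$\ln(Z_\lambda/Z)=-I(y)/\tau+O\big(\ln(x+|\lambda|)\big).\tag{11}$$

*Proof.* Fix $M\ge n$ with $\omega_{M+1}>3(U+1)$. Call the first $M$ gluon modes *low*, and mark the rest of the gas with a prime. The primed gas satisfies all our assumptions, with $\sigma'=\sigma-O(x^2)$ and $1\le Z/Z'\le x^C$. Its gap is large enough for Lemma 1 and Theorem 1 to apply throughout the ball of radius $U+1$. In particular,
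$$Z'(v/x)\le CZ'e^{v^2/2\tau}\qquad(v\text{ real},\ |v|\le U+1).\tag{12}$$

Put $Y_\lambda=Z_\lambda/d_\lambda$, and let $N_{AB}^\lambda$ be the multiplicity of $V_\lambda$ in $V_A\otimes V_B$. Then
$$Y_\lambda=\sum_{(A,\varepsilon)}\sum_B e^{-\varepsilon/x}\,N^\lambda_{AB}\,Y'_B,\tag{13}$$
where the first sum runs over the multiplets of the low modes, with multiplicity. All terms are non-negative. Since $\ln d_\lambda$ lies within the error in (11), it suffices to estimate $Y_\lambda$.

*Upper bound.* The number $N^\lambda_{AB}$ is at most the multiplicity of the weight $\lambda-A$ in $V_B$. Hence
$$\sum_BN^\lambda_{AB}Y'_B\le Z'(v/x)\,e^{-(\lambda-A)\cdot v/x}.$$
Choose $v=(1-t)u$ with $t=1/(x+|\lambda|)$. By (7), $A\cdot v\le(1-t)\varepsilon$. With (12), this gives
$$Y_\lambda\le CZ'e^{v^2/2\tau-\lambda\cdot v/x}\sum_{(A,\varepsilon)}e^{-t\varepsilon/x}.$$
The exponent in front is $-I(y)/\tau+O(1)$, and the sum is at most $(Cx/t)^{nM}$.

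*Lower bound.* The vector $y-u$ lies in the normal cone of $K$ at $u$. So $y-u=\sum_jt_jA_j$ with $t_j\ge0$, where only pairs with $A_j\cdot u=\varepsilon_j$ occur. By Lemma 3(i), the low modes contain the multiplet
$$(A,\varepsilon)=\sum_j\lfloor\sigma t_j/x\rfloor\,(A_j,\varepsilon_j).$$
It satisfies
$$\lambda-A=\sigma u/x+O(1),\qquad \varepsilon/x=A\cdot u/x=(y\cdot u-u^2)/\tau+O(1).$$

Let $B$ be the dominant Weyl conjugate of $\lambda-A$. The PRV theorem [12] states that, for dominant $A,B$ and $s\in W$, the product $V_A\otimes V_B$ contains the irreducible representation with extremal weight $A+sB$. Thus $N^\lambda_{AB}\ge1$. Theorem 1 for the primed gas gives $Y'_B\ge x^{-C}Z'e^{-u^2/2\tau}$. This one term of (13) yields
$$Y_\lambda\ge x^{-C}Z'e^{-I(y)/\tau}.\qquad∎\tag{14}$$

The error in (11) cannot simply be differentiated, so the energy needs its own argument.

**Theorem 3.** *Put $y_0=x\rho/\sigma$. Uniformly over all non-singlet multiplets,*
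$$E_\lambda-E_{\rm s}=\frac T\tau\,\big[J(y)-J(y_0)\big]\,[1+o(1)].\tag{15}$$
*Consequently $D^{\rm eff}_\lambda=E_\lambda/E$ tends to $1$ if and only if $|\lambda|=o(x^4)$.*

*Proof.* For $\vartheta\cdot y\le\omega_1/2$ we have $J=3y^2/2$, and (15) follows from (9). Otherwise $J(y)\ge c|y|\ge c'$ by Lemma 3(ii). Since $E_{\rm s}-E=O(T)$, it then suffices to show that $(E_\lambda-E)/T\sim J(y)/\tau$.

*Case $|\lambda|\ge x^4$.* Put $\ell(\lambda)=\max_{v\in K}\lambda\cdot v\ge c|\lambda|$. By Lemma 3(iii), both $I/\tau$ and $J/\tau$ equal $\ell(\lambda)/x+O(x)$. With $\beta=1/T$, Theorem 2 gives
$$\ln Z_\lambda=\ln Z-\beta\,\ell(\lambda)/L+O(x+\ln|\lambda|).$$
The left side is convex in $\beta$, and $\beta^2\partial_\beta^2\ln Z=O(x^3)$. Difference quotients with steps $\pm\beta/x$ therefore give
$$(E_\lambda-E)/T=\ell(\lambda)/x+O(x^2+x\ln|\lambda|).$$
The relative error is $O(1/x)$.

*Case $|\lambda|<x^4$.* The terms of (13), divided by $Y_\lambda$, form a probability distribution. Given $(A,\varepsilon,B)$, the mean energy is $\varepsilon/L+E'_B$. We show that $\varepsilon$ and $B$ concentrate.

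Let $u^+$ be the dominant conjugate of $u$, and put
$$z=xB/\sigma,\qquad \Delta=\varepsilon-\lambda\cdot u+B\cdot u^+ .$$
In a non-zero term, $\lambda-A$ is a weight of $V_B$, so $(\lambda-A)\cdot u\le B\cdot u^+$. Together with $A\cdot u\le\varepsilon$, this gives $\Delta\ge0$.

Fix $0<\eta<1/2$, and use $Y'_B\le Z'(v/x)e^{-B\cdot v/x}$ with
$$v=u^++\eta\,\frac{z-u^+}{|z-u^+|}\ \text{ if }|z-u^+|>\eta,\qquad v=u^+\ \text{ otherwise}.$$
By (12), (14) and $N^\lambda_{AB}\le d_B$, the probability of a term is at most
$$x^Cd_B\exp\Big[-\frac\Delta x-\frac{\eta}{2\tau}\,|z-u^+|\,\mathbf 1_{|z-u^+|>\eta}\Big].$$
We have $\varepsilon\le\Delta+Ux^4$, and there are $O((1+\varepsilon)^{nM})$ low states with energy at most $\varepsilon$. Summing, we find that
$$|z-u^+|\le\eta,\qquad \Delta/x\le\eta/\tau\tag{16}$$
hold except with probability $e^{-c_\eta x}$.

The exceptional event does not affect the mean energy. In the projected ensemble, the mean of $e^{H/2T}$ is at most $Z(2T)/Z_\lambda(T)$, which is at most $e^{Cx^3}$ by (11). So the mean of $(H/T)^2$ is $O(x^6)$. By Cauchy–Schwarz, the exceptional contribution is exponentially small.

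On the event (16), the definition of $\Delta$ and Theorem 1 for the primed gas give
$$\frac\varepsilon x=\frac{y\cdot u-u^2+O(\eta)+o(1)}{\tau},\qquad 
\frac{E'_B-E'}{T}=\frac{\frac32u^2+O(\eta)+o(1)}{\tau}.$$
Also $0\le E-E'\le nMT$. Add these and let $\eta\to0$ after $x\to\infty$. This proves (15).

For the last claim, note that $E\asymp Tx^3$. We have $J\le C|y|$ for all dominant $y$, and $J\ge c|y|$ for $|y|\ge1$. Since $|y|/\tau=|\lambda+\rho|/x$, the claim follows. ∎

For $SU(3)_c$ everything is explicit. Put
$$a=\frac{x(p+q+2)}{\sigma},\qquad b=\frac{x|p-q|}{\sigma},\qquad \omega_*=\min(2\omega_2-\omega_1,\ 3\omega_1),$$
and define
$$f_\omega(t)=\begin{cases}t^2/2,&t\le\omega,\\ \omega t-\omega^2/2,&t>\omega,\end{cases}\qquad 
g_\omega(t)=\begin{cases}3t^2/2,&t\le\omega,\\ \omega t+\omega^2/2,&t>\omega.\end{cases}$$

**Theorem 4.** *For $SU(3)_c$, the functions in (11) and (15) are*
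$$I=\tfrac12f_{\omega_1}(a)+\tfrac16f_{\omega_*}(b),\qquad J=\tfrac12g_{\omega_1}(a)+\tfrac16g_{\omega_*}(b).\tag{17}$$
*Suppose that $(a,b)$ tends to a finite limit, and put $\hat a=(a-\omega_1)_+$ and $\hat b=(b-\omega_*)_+$. The mean gluon numbers $\mathcal N_1,\mathcal N_2$ of the two lowest distinct levels then have the following limits.*

| Spectrum | $x\mathcal N_1/\sigma$ | $x\mathcal N_2/\sigma$ |
|---|---|---|
| $\omega_2=\omega_1$ | $\hat a/2+\hat b/6$ | $0$ |
| $\omega_1<\omega_2<2\omega_1$ | $\hat a/2-\hat b/6$ | $\hat b/3$ |
| $\omega_2>2\omega_1$ | $\hat a/2+\hat b/2$ | $0$ |

*Proof.* Let $\alpha_1,\alpha_2$ be the simple roots. Give a vector $v$ the coordinates $v_a=\vartheta\cdot v$ and $v_b=(\alpha_1-\alpha_2)\cdot v$, so that $v^2=v_a^2/2+v_b^2/6$. Then $y_a=a$ and $|y_b|=b$. The highest weights of $\mathbf 8$, $\mathbf{10}$ and $\overline{\mathbf{10}}$ have coordinates $(2,0)$, $(3,3)$ and $(3,-3)$.

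Put $\kappa=\min(\omega_2,2\omega_1)$, so that $\omega_*=2\kappa-\omega_1$. An octet occurs at energy $\omega_1$. Both decuplets occur in $\mathbf 8\otimes\mathbf 8$ at energy $\omega_1+\omega_2$, and in $\mathrm{Sym}^3\mathbf 8$ at energy $3\omega_1$. Hence
$$K\subseteq\{v:\ v_a\le\omega_1,\ \ 3v_a+|v_b|\le3\omega_1+\omega_*\}.\tag{18}$$

We claim that equality holds. The recession directions of the right side pair non-positively with every dominant weight. So it suffices to check the two vertices, and by conjugation only the vertex $v^*$ with coordinates $(\omega_1,\omega_*)$. It has $\alpha_1\cdot v^*=\kappa$ and $\alpha_2\cdot v^*=\omega_1-\kappa$.

Any highest weight $A$ in the gluon Fock space is a highest weight $A'$ of the first mode plus a weight of the other modes. Each gluon in another mode adds at most $\kappa\le\omega_2$ to $A\cdot v^*$, which is no more than its energy. It remains to prove $A'\cdot v^*\le k\omega_1$ for $A'=(p',q')$ in $\mathrm{Sym}^k\mathbf 8$.

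This inequality is affine in $\kappa\in[\omega_1,2\omega_1]$, so we check the endpoints. At $\kappa=\omega_1$ it holds because every root has $\alpha\cdot v^*\le\omega_1$. At $\kappa=2\omega_1$ we have $v^*=\omega_1\alpha_1$, and the inequality reads $p'\le k$. Now
$$\mathrm{Sym}^k\mathbf 8\subset\mathrm{Sym}^k(\mathbf 3\otimes\bar{\mathbf 3})=\bigoplus_{|\gamma|=k}V_\gamma\otimes V_\gamma^*,$$
where $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ is a partition. Thus $A'$ is $(-\gamma_3,-\gamma_2,-\gamma_1)$ plus a weight of $V_\gamma$, whose entries lie between $\gamma_3$ and $\gamma_1$. It follows that
$$p'\le(\gamma_2-\gamma_3)+(\gamma_1-\gamma_3)\le k .$$
This proves equality in (18).

Take $p\ge q$, by symmetry. The nearest point $u$ has coordinates $(\min(a,\omega_1),\min(b,\omega_*))$. Indeed, $a\ge b$ and $\omega_*\ge\omega_1$ give $\hat a\ge\hat b$. So $y-u=(\hat a,\hat b)$ is a non-negative combination of those normals $(2,0)$ and $(3,3)$ whose constraints are active at $u$. Substitution gives (17).

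For the occupation numbers, shift the frequency of one level by a small fixed $t$. This changes $\ln Z$ by $O(1)$ and $\sigma$ by $O(x^2)$. By Theorem 2, $\tau\ln[Z_\lambda(t)/Z_\lambda(0)]$ converges to $I(0)-I(t)$. These functions are convex in $t$, and the limit is differentiable at $0$ in the three cases listed. Their derivatives at $0$ therefore converge.

Since $\partial_t\ln Z_\lambda=-\mathcal N/x$, we obtain $x\mathcal N/\sigma\to\partial_tI$. The identity $\partial_\omega f_\omega(s)=(s-\omega)_+$ gives the table. ∎

## 4. DISCUSSION

The degeneracy found in [1] is the first of several regimes. Take two flavours and $\varphi=0$, so that $\sigma\sim\frac83VT^3$ and $E\sim\frac{37\pi^2}{30}VT^4$. For the multiplets studied there, Theorem 1 gives
$$E_{\mathbf 8}-E_{\rm s}\sim\frac{27}{8}\,\frac{T}{VT^3},\qquad E_{\mathbf{27}}-E_{\rm s}\sim9\,\frac{T}{VT^3}.$$
All three energies lie about $12T$ below $E$. Among themselves they are split in proportion to $C_2$, with the singlet lowest.

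The Gaussian law (1), with the exact $\sigma$ in its exponent, has vanishing relative error for $p+q=o(x^2)$. At $p+q\asymp x^2$, below the threshold, it acquires the factor $\Phi_\infty$ of (6). This factor depends on the whole gluon spectrum, and exceeds 1 when $\varphi=0$. Beyond the threshold, (1) underestimates the probability by $\exp[(y-u)^2/2\tau]$, up to powers.

The two thresholds are
$$p+q\simeq\omega_1\,\sigma/x,\qquad |p-q|\simeq\omega_*\,\sigma/x .$$
Past the first, of order $x^2$ gluons condense in the lowest level and carry the excess colour as aligned octets. Past the second, the condensate also builds decuplets.

The second threshold has no Abelian counterpart. Two gluons in the same mode cannot form a decuplet. If the lowest mode is non-degenerate, the gas must either use a third gluon or move one gluon to the next mode. For $\omega_1<\omega_2<2\omega_1$ it does the latter, and an ideal gas in equilibrium then has condensates at two different energies.

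For $p+q\gg x^2$ the splitting is linear in the labels and independent of temperature at leading order:
$$E_{(p,q)}-E\sim\frac1L\left[\frac{\omega_1}{2}(p+q)+\frac{\omega_*}{6}|p-q|\right].$$
It becomes comparable with $E$ at $p+q\asymp x^4$, and there the degeneracy ends. The continuum approximation of [1] discards $\omega_1$ and $\omega_2$, so it cannot give these formulae.

In [1] the degeneracy was read as evidence that $SU(3)_c$ merges into $U(12)_q\otimes U(12)_{\bar q}$. Our derivation requires no such enlargement. The same degeneracy holds without quarks, and it is lifted at order $1/V$ by the colour Casimir itself.

Two limitations remain. At and above the first threshold we determine $Z_\lambda$ only up to a power of $x+|\lambda|$, although the energy splitting has vanishing relative error there. Also, colour is treated as a global symmetry of a free gas. Gauge interactions would affect the lowest modes, and we make no claim that the thresholds survive in interacting QCD.
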